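\documentclass[11pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[colorlinks=true]{hyperref}

\let\leq\leqslant
\let\geq\geqslant
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\unit}{\boldsymbol{\varepsilon}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Regular degree sequences as modes: log-concavity of the number of
labelled regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Regular graphs are among the most thoroughly enumerated combinatorial
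structures. The number $R(n,d)$ of labelled $d$-regular graphs on $n$ vertices
is known asymptotically for all degrees, and so is the shape of the sequence
$d \mapsto R(n,d)$ once $n$ is large enough. Whether this sequence is unimodal
for \emph{every} $n$ is a question which asymptotic formulas leave open.

We show that, for every $n$, the sequence is strictly log-concave over the
admissible degrees, and hence strictly increasing up to $d=(n-1)/2$. More
generally, we prove that each regular degree sequence is the unique most likely
degree sequence of the binomial random graph $G(n,p)$ for a suitably tuned $p$.
Unless $d \in \{1,n-2\}$, one can take $p=(d+1)/(n+1)$. As a consequence, we
obtain an exact Brunn--Minkowski inequality for arbitrarily many degree
sequences with a regular average, as well as explicit bounds on the ratios of
consecutive values of $R(n,d)$. The proof is elementary. It rests on a reverse
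Newton inequality, which controls edge probabilities in nearly regular graphs at
all densities.
\end{abstract}

\maketitle

{
  \hypersetup{linkcolor=black}
  \tableofcontents
}

\section{Introduction}

Counting graphs with prescribed degrees is a classical subject of enumerative
combinatorics, and it underlies much of the theory of random regular graphs. Let
$R(n,d)$ denote the number of simple $d$-regular graphs on the vertex set
$\{1,\ldots,n\}$. It is positive exactly when $d$ is \emph{admissible}, that is
when $0 \leq d \leq n-1$ and $nd$ is even. Taking complements shows that
$R(n,d)=R(n,n-1-d)$. For instance, for $n=8$ we find the values
\[
  1,\quad 105,\quad 3507,\quad 19355,\quad 19355,\quad 3507,\quad 105,\quad 1.
\]
Is it true, for every $n$, that these numbers increase all the way to the
middle? We know this problem as a question of Brendan McKay, although we have
not been able to locate a printed source for it.

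The study of $R(n,d)$ goes back at least to Read~\cite{Rea59}. For bounded
degrees, its asymptotic behaviour was determined by Bender and
Canfield~\cite{BC78} and by Bollob\'as~\cite{Bol80}, using the pairing model.
McKay and Wormald covered the range $d=o(\sqrt n)$ by switchings~\cite{MW91},
and the dense range by complex integration~\cite{MW90}. The remaining gap was
finally closed by Liebenau and Wormald~\cite{LW24}. Together, these results show
that for admissible $1 \leq d \leq n-2$, as $n \to \infty$,
\begin{equation}\label{eq:asymptotic}
  R(n,d) \sim \sqrt2\, e^{1/4}
  \left(\lambda^\lambda (1-\lambda)^{1-\lambda}\right)^{\binom n2}
  \binom{n-1}{d}^{n}
  \quad\text{where}\quad \lambda=\frac{d}{n-1}.
\end{equation}

Formula~\eqref{eq:asymptotic} answers the question for all $n$ beyond some
unspecified threshold, while exact enumeration answers it for small $n$. There
is little room for cruder estimates in between. Near the middle, the ratio of
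two consecutive terms stays bounded, whereas the terms themselves are of size
$2^{\Theta(n^2)}$.

A second line of research concerns exact inequalities. For a fixed number of
edges, it is well known that making the degrees more even can only increase the
number of graphs, see for instance Berger~\cite{Ber12}. This does not compare
graphs with different numbers of edges. Barvinok~\cite{Bar07} asked whether the
number of contingency tables is a log-concave function of the margins, in the
sense of an exact Brunn--Minkowski inequality, and proved an approximate
version. Recently, Leake and Mohammadi Yekta~\cite{LM26} established the
midpoint case for all unimodular systems, by an argument which generalises one
of Csikv\'ari and Imolay~\cite{CI20}. In particular, their theorem settles the
bipartite analogue of our problem.

Unfortunately, this approach does not carry over to general graphs. It compares
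pairs of objects with the same union, and odd cycles make such a comparison
false. Indeed, two disjoint triangles are the union of a $2$-regular graph and a
$0$-regular graph, but not the union of two $1$-regular graphs.

In the present paper we answer the question for all $n$, in a stronger form. Let
$\sigma=1$ if $n$ is even, and $\sigma=2$ if $n$ is odd. We prove that
\begin{equation}\label{eq:intro:logconcave}
  R(n,d)^2 > R(n,d-\sigma)\,R(n,d+\sigma)
  \quad\text{for every admissible } d.
\end{equation}
Instead of comparing three terms directly, we tune the edge probability of the
binomial random graph $G(n,p)$ until the $d$-regular sequence becomes more
likely than \emph{every} other degree sequence. In logarithmic coordinates, this
provides a supporting hyperplane. Consequently, Barvinok's inequality holds for
simple graphs, with any number of degree sequences, whenever their average is
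regular. To the best of our knowledge, neither this inequality
nor~\eqref{eq:intro:logconcave} was previously known for all $n$.

As in the work of Liebenau and Wormald~\cite{LW24}, we express the ratio of two
neighbouring counts through edge probabilities. In place of their asymptotic
analysis, we use a single exact inequality between the edge probabilities of a
nearly regular graph. Our proofs do not rely on any of the results quoted above.

The paper is structured as follows. In Section~\ref{sec:degrees} we state the
tuning problem and reduce it to nearly regular sequences. In
Section~\ref{sec:newton} we prove a reverse Newton inequality, which we use in
Section~\ref{sec:edges} to bound edge probabilities. Next, in
Section~\ref{sec:tuning} we solve the tuning problem. Finally, in
Section~\ref{sec:applications} we deduce the Brunn--Minkowski inequality,
log-concavity and unimodality.

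\section{Graphs with prescribed degrees}\label{sec:degrees}

\subsection{The tuning problem}
All graphs are simple and labelled, and we assume throughout that $n \geq 3$.
For $\vec d \in \mathbb Z^n$, let $N(\vec d)$ be the number of graphs on
$\{1,\ldots,n\}$ in which vertex $i$ has degree $d_i$. The corresponding
generating function is
\begin{equation}\label{eq:gf}
  G_n(\vec x)=\prod_{1 \leq i<j \leq n}(1+x_ix_j)
  =\sum_{\vec d}N(\vec d)\,\vec x^{\vec d}.
\end{equation}
We write $\vec 1$ for the all-ones vector and $\unit_a$ for the $a$-th unit
vector, so that $R(n,d)=N(d\vec 1)$.

In the random graph $G(n,p)$, each edge is present independently with
probability $p \in (0,1)$. If the entries of $\vec d$ sum to $2m$, then
\begin{equation}\label{eq:law}
  \mathbb P\bigl(G(n,p)\text{ has degree sequence }\vec d\bigr)
  =(1-p)^{\binom n2}\,N(\vec d)\,\theta^{-m}
  \quad\text{where}\quad \theta=\frac{1-p}{p}.
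\end{equation}
Given an admissible $d$, we look for a value of $\theta$ such that $d\vec 1$ is
the unique maximiser of~\eqref{eq:law}.

\begin{example}\label{ex:mean}
It is tempting to match the expected degree with the target, that is to take
$p=d/(n-1)$. However, for $n=6$ and $d=1$ this gives $\theta=4$. Since
$R(6,1)\,\theta^{-3}=15/64<1$, the empty graph is more likely than all the
perfect matchings together.
\end{example}

\subsection{Balancing the degrees}
The following facts are standard, cf.~\cite{Ber12}. We include the short proof.

\begin{lemma}[Balancing]\label{lem:balancing}
Let $a$ and $b$ be distinct vertices.
\begin{enumerate}
\item[(a)] If $d_a>d_b$, then $N(\vec d) \leq N(\vec d-\unit_a+\unit_b)$. The
inequality is strict if $d_a=d_b+2$ and the right-hand side is positive.
\item[(b)] If $d_a \geq d_b$, $N(\vec d)>0$ and $w \notin \{a,b\}$, then a
uniformly random graph with degree sequence $\vec d$ contains the edge $aw$ at
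least as often as the edge $bw$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex outside $\{a,b\}$ \emph{private} if it is adjacent to exactly one
of $a$ and $b$. Two graphs are equivalent if they differ only in the way in
which the private vertices are divided between $a$ and $b$. Within an
equivalence class, the sum $\deg a+\deg b$ and all the other degrees are
constant. If there are $t$ private vertices, the class contains
$\binom{t}{(t+j)/2}$ graphs with $\deg a-\deg b=j$.

For $j \geq 1$, this number does not decrease when $j$ is replaced by $j-2$.
Moreover, $\binom{t}{t/2+1}<\binom{t}{t/2}$ for every even $t \geq 0$. This
proves~(a). Among the graphs of a class with a given $j \geq 0$, each private
vertex is attached to $a$ with probability $(t+j)/(2t) \geq 1/2$. This
proves~(b).
\end{proof}

\subsection{Nearly regular sequences}
\begin{definition}[Nearly regular sequences]
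An integer vector is \emph{nearly regular} if any two of its entries differ by
at most one. For $0 \leq m \leq \binom n2$, there is, up to permutation, a
unique nearly regular vector of length $n$ with sum $2m$. We denote the number
of graphs with this degree sequence by $a(m)$.
\end{definition}

Any degree sequence can be made nearly regular by repeatedly moving one unit
from an entry $d_a$ to an entry $d_b \leq d_a-2$. Hence, by
Lemma~\ref{lem:balancing}(a),
\begin{equation}\label{eq:reduction}
  N(\vec d) \leq a(m) \quad\text{whenever}\quad d_1+\cdots+d_n=2m.
\end{equation}
In particular, $a(m)>0$. If $2m=nd$ and $\vec d \neq d\vec 1$, then the last
move is strict, and so is~\eqref{eq:reduction}. Therefore, the tuning problem
reduces to finding $\theta$ such that
\begin{equation}\label{eq:tuning}
  a(m)\,\theta^{-m}<a(M)\,\theta^{-M}
  \quad\text{for all } m \neq M, \quad\text{where } M=nd/2.
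\end{equation}
Geometrically, we ask for a line which supports the graph of $\log a(m)$ from
above at the point $M$. Note that complementation gives
\begin{equation}\label{eq:complement}
  a(m)=a\left(\tbinom n2-m\right).
\end{equation}

\begin{example}\label{ex:small}
Table~\ref{tab:small} lists the values of $a(m)$ for $n \leq 6$. In view
of~\eqref{eq:complement}, all but one of them are obtained by counting unions of
paths and cycles. The exception is the sequence $(3,3,2,2,2,2)$. It has $6$
realisations consisting of two triangles joined by an edge. In the remaining
ones, the two vertices of degree three are joined by three paths, with
$(0,1,3)$, $(0,2,2)$ or $(1,1,2)$ inner vertices. These contribute $24$, $12$
and $12$ graphs, respectively.
\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccccccccccc}
\toprule
$m$ & 0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\
\midrule
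$n=3$ & \textbf{1}&1&1&\textbf{1}\\
$n=4$ & \textbf{1}&1&\textbf{3}&2&\textbf{3}&1&\textbf{1}\\
$n=5$ & \textbf{1}&1&3&6&7&\textbf{12}&7&6&3&1&\textbf{1}\\
$n=6$ & \textbf{1}&1&3&\textbf{15}&18&31&\textbf{70}&54&54&\textbf{70}&31&18&\textbf{15}&3&1&\textbf{1}\\
\bottomrule
\end{tabular}
\medskip
\caption{The numbers $a(m)$. Entries in bold count regular graphs.}
\label{tab:small}
\end{table}

\begin{remark}
As the table shows, the sequence $a(m)$ itself is neither log-concave nor
unimodal. Its consecutive ratios can therefore be controlled only on average.
\end{remark}

\section{A reverse Newton inequality}\label{sec:newton}

In this section we work with polynomials in $s$ variables $x_1,\ldots,x_s$. We
denote the $r$-th elementary symmetric polynomial by $e_r$, with $e_0=1$, and
$e_r=0$ if $r<0$ or $r>s$. We write $F(\vec\alpha)$ for the coefficient of
$\vec x^{\vec\alpha}$ in $F$, which is zero if $\vec\alpha$ has a negative
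entry. Finally, $F \succeq F'$ means that $F-F'$ has non-negative coefficients.

\subsection{Balanced polynomials}
\begin{definition}[Balanced polynomials]
A symmetric polynomial $F \succeq 0$ is \emph{balanced} if
$F(\vec\alpha) \leq F(\vec\alpha-\unit_a+\unit_b)$ whenever
$\alpha_a>\alpha_b$.
\end{definition}

For example, $G_s$ is balanced by Lemma~\ref{lem:balancing}(a). The first part
of the next lemma is a form of the classical fact that products of symmetric
unimodal polynomials are unimodal, see~\cite{Sta89}.

\begin{lemma}\label{lem:balanced}
The following statements hold.
\begin{enumerate}
\item[(a)] Sums and products of balanced polynomials are balanced.
\item[(b)] If $i \geq j$, then $e_ie_j \succeq e_{i+1}e_{j-1}$.
\item[(c)] For each $r$, the polynomial $e_r^2-e_{r+1}e_{r-1}$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix two variables $x_a,x_b$ and put $h_j=x_a^j+x_a^{j-1}x_b+\cdots+x_b^j$. A
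symmetric polynomial is non-negative and satisfies the balancing condition for
this pair if and only if it is a non-negative combination of polynomials
$(x_ax_b)^ih_j$ multiplied by monomials in the other variables. Such
combinations are closed under sums. They are closed under products as well,
because
\[
  h_jh_k=\sum_{i=0}^{\min(j,k)}(x_ax_b)^i\,h_{j+k-2i}.
\]
This proves~(a).

Consider a monomial of degree $i+j$ with $k$ exponents equal to two, $t$
exponents equal to one, and all other exponents equal to zero. Its coefficient
in $e_ie_j-e_{i+1}e_{j-1}$ is $\binom{t}{i-k}-\binom{t}{i-k+1}$. This is
non-negative since $i-k \geq t/2$. No other monomials occur, and~(b) follows.

For $i=j=r$, the above coefficient is the Catalan number $C_{t/2}$. A balancing
move either permutes the exponents, or replaces a pair $(2,0)$ by $(1,1)$. In
the latter case $t$ increases by two. Since the Catalan numbers are
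non-decreasing, we obtain~(c).
\end{proof}

\subsection{Extracting nearly regular coefficients}
Newton's inequalities bound $e_{r+1}e_{r-1}$ from above by a multiple of
$e_r^2$. We need a bound in the opposite direction. It cannot hold
coefficient-wise, because $e_r^2$ contains monomials which are absent from
$e_{r+1}e_{r-1}$. Nevertheless, it becomes true once we multiply by a balanced
polynomial and extract a nearly regular coefficient.

\begin{proposition}[Reverse Newton inequality]\label{prop:newton}
Let $s \geq 3$ and $1 \leq r \leq s-1$. If $F$ is balanced and
$\vec\delta \in \mathbb Z^s$ is nearly regular, then
\begin{equation}
  [\vec x^{\vec\delta}]\,F\,e_r^2
  \leq 3\,[\vec x^{\vec\delta}]\,F\,e_{r+1}e_{r-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal B_i$ be the set of vectors in $\{0,1,2\}^s$ with $r-i$ entries
equal to two and $2i$ entries equal to one. Put
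$\mu_i=\sum_{\vec\beta \in \mathcal B_i}F(\vec\delta-\vec\beta)$. Then
\begin{equation}\label{eq:newton:expansion}
  [\vec x^{\vec\delta}]\,F\,e_r^2=\mu_0+\sum_{i \geq 1}\binom{2i}{i}\mu_i
  \quad\text{and}\quad
  [\vec x^{\vec\delta}]\,F\,e_{r+1}e_{r-1}
  =\sum_{i \geq 1}\binom{2i}{i-1}\mu_i.
\end{equation}
Since $\binom{2i}{i} \leq 2\binom{2i}{i-1}$ for $i \geq 1$, it suffices to show
that $\mu_0 \leq \mu_1$.

Take $\vec\beta \in \mathcal B_0$ together with indices $a,b$ such that
$\beta_a=2$ and $\beta_b=0$, and let
$\vec\beta'=\vec\beta-\unit_a+\unit_b \in \mathcal B_1$. As $\vec\delta$ is
nearly regular, we have $\delta_b>\delta_a-2$. Hence, passing from
$\vec\delta-\vec\beta$ to $\vec\delta-\vec\beta'$ moves one unit from a larger
entry to a smaller one, and
$F(\vec\delta-\vec\beta) \leq F(\vec\delta-\vec\beta')$. Each $\vec\beta$ admits
$r(s-r)$ choices of $(a,b)$, whereas each $\vec\beta' \in \mathcal B_1$ arises
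from exactly two triples $(\vec\beta,a,b)$. Summing over all triples gives
$r(s-r)\,\mu_0 \leq 2\mu_1$. Finally, $r(s-r) \geq s-1 \geq 2$.
\end{proof}

\section{Edge probabilities in nearly regular graphs}\label{sec:edges}

Consider a uniformly random graph with a fixed degree sequence, in which $\ell$
\emph{low} vertices have degree $D-1$ and the remaining $n-\ell$ \emph{high}
vertices have degree $D$. We assume that $1 \leq D \leq n-1$ and that $nD-\ell$
is even. By symmetry, the probability of an edge depends only on the types of
its endpoints. We denote the three possible values by $p_{HH}$, $p_{HL}$ and
$p_{LL}$, whenever the respective pairs of vertices exist, and put
\begin{equation}
  q_H=p_{HH}-p_{HL} \quad\text{and}\quad q_L=p_{HL}-p_{LL}.
\end{equation}

\subsection{Comparing the two gaps}
The degree constraints give two linear equations for three probabilities. The
missing information is provided by the following inequality.

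\begin{proposition}[Comparison of gaps]\label{prop:gaps}
Let $n \geq 7$, $2 \leq D \leq n-3$ and $2 \leq \ell \leq n-2$. Then
$q_H \leq 3q_L$.
\end{proposition}

\begin{proof}
Put $c=D-1$ and $s=n-4$, so that $s \geq 3$ and $1 \leq c \leq s$. Choose two
high vertices $u,u'$ and two low vertices $v,v'$. We mark the degrees of
$u,v,u',v'$ by the variables $y,z,y',z'$, respectively, and the degrees of the
other vertices by $x_1,\ldots,x_s$. The prescribed degrees of the latter form a
nearly regular vector $\vec\delta \in \{c,c+1\}^s$. The generating
function~\eqref{eq:gf} factorises as
\begin{equation}\label{eq:factorisation}
  G_n=G_s(\vec x)\,\Phi(y,z)\,\Phi(y',z')\,
  (1+yy')(1+zy')(1+yz')(1+zz')
\end{equation}
where $\Phi(y,z)=(1+yz)\prod_{i=1}^s(1+yx_i)(1+zx_i)$. The number $N$ of graphs
with our degree sequence is the coefficient of
$\vec x^{\vec\delta}y^{c+1}z^c(y')^{c+1}(z')^c$. Let us denote
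\[
  A_{i,j}=[y^iz^j]\,\Phi(y,z)=e_ie_j+e_{i-1}e_{j-1}
  \quad\text{and}\quad
  \br{P}=[\vec x^{\vec\delta}]\,G_s(\vec x)P(\vec x).
\]
Note that $P \succeq 0$ implies $\br P \geq 0$.

The quantity $Nq_H$ is the number of graphs containing $uu'$ minus the number of
graphs containing $vu'$. To obtain it, we replace the factor $(1+yy')(1+zy')$
in~\eqref{eq:factorisation} by
\[
  yy'(1+zy')-zy'(1+yy')=(y-z)\,y'.
\]
The last two factors expand to $1+(y+z)z'+yz(z')^2$. Extracting the coefficient
of $y^{c+1}z^c$ from $(y-z)\Phi(y,z)$ multiplied by $1$, $y+z$ and $yz$ gives,
respectively,
\[
  B_0=A_{c,c}-A_{c+1,c-1},\qquad
  B_1=A_{c,c-1}-A_{c+1,c-2},\qquad
  B_2=A_{c-1,c-1}-A_{c,c-2}.
\]
Likewise, $Nq_L$ compares the edges $uv'$ and $vv'$, and is obtained by
replacing $(1+yz')(1+zz')$ by $(y-z)z'$. Altogether,
\begin{equation}
\begin{aligned}
  Nq_H&=\br{B_0A_{c,c}+B_1A_{c,c-1}+B_2A_{c,c-2}},\\
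  Nq_L&=\br{B_0A_{c+1,c-1}+B_1A_{c,c-1}+B_2A_{c-1,c-1}}.
\end{aligned}
\end{equation}
Writing $S_r=\br{B_0\,(3e_{r+1}e_{r-1}-e_r^2)}$, we arrive at
\begin{equation}\label{eq:difference}
  N(3q_L-q_H)=S_c+S_{c-1}+2\br{B_1A_{c,c-1}}+\br{B_2(2A_{c-1,c-1}+B_2)}.
\end{equation}

By Lemma~\ref{lem:balanced}(b), we have $B_1,B_2 \succeq 0$. Hence, the last two
terms of~\eqref{eq:difference} are non-negative. Moreover,
\[
  B_0=(e_c^2-e_{c+1}e_{c-1})+(e_{c-1}^2-e_ce_{c-2}),
\]
so $G_sB_0$ is balanced by Lemma~\ref{lem:balanced}(a) and~(c).
Proposition~\ref{prop:newton} now shows that $S_r \geq 0$ for
$1 \leq r \leq s-1$. This finishes the proof if $2 \leq c \leq s-1$. Two
boundary cases remain.

\textbf{The case of $c=1$.} Here $B_0=e_1^2-e_2+1$, $B_1=A_{1,0}=e_1$ and
$B_2=A_{0,0}=1$. We have $S_1 \geq 0$ and $S_0=-\br{B_0}$. Therefore,
\eqref{eq:difference} is at least
\[
  \br{-B_0+2e_1^2+3}=\br{e_1^2+e_2+2} \geq 0.
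\]

\textbf{The case of $c=s$.} Here $S_{s-1} \geq 0$ and $S_s=-\br{B_0e_s^2}$,
where $B_0=e_s^2+e_{s-1}^2-e_se_{s-2}$. Next, $A_{s,s-1} \succeq e_se_{s-1}$,
and Lemma~\ref{lem:balanced}(b) gives
\[
  B_1=e_se_{s-1}+(e_{s-1}e_{s-2}-e_se_{s-3}) \succeq e_se_{s-1}.
\]
Therefore, \eqref{eq:difference} is at least
\[
  \br{-B_0e_s^2+2e_s^2e_{s-1}^2}
  =\br{e_s^2e_{s-1}^2}+\br{e_s^3e_{s-2}}-\br{e_s^4}.
\]
The term $\br{e_s^4}$ counts graphs on $s$ vertices with degree sequence
$\vec\delta-4\cdot\vec 1$. The term $\br{e_s^3e_{s-2}}$ counts pairs consisting
of a two-element set $\{i,j\}$ and a graph with degree sequence
$\vec\delta-4\cdot\vec 1+\unit_i+\unit_j$. A graph of the first kind has maximum
degree at most $s-3$, and so it misses some edge. Adding its lexicographically
first missing edge $ij$, and recording $\{i,j\}$, defines an injection. Hence
$\br{e_s^4} \leq \br{e_s^3e_{s-2}}$, as required.
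\end{proof}

\subsection{Edges between high vertices}
For $0 \leq \ell \leq n-2$, let us define
\begin{equation}
  \varphi(\ell)=\frac{3\ell}{3n-2\ell-4}.
\end{equation}
The denominator is at least $n$. Thus, $\varphi$ is increasing and
$\varphi(\ell) \leq 3\ell/n$.

\begin{theorem}[Edge probabilities]\label{thm:edge}
Let $n \geq 7$, $2 \leq D \leq n-3$ and $0 \leq \ell \leq n-2$. Then
\begin{equation}
  p_{HH} \leq \frac{D+\varphi(\ell)}{n-1}.
\end{equation}
\end{theorem}

\begin{proof}
For $\ell=0$ equality holds by symmetry, so let $\ell \geq 1$. The degrees of a
high and of a low vertex satisfy
\[
  (n-\ell-1)\,p_{HH}+\ell\,p_{HL}=D
  \quad\text{and}\quad
  (n-\ell)\,p_{HL}+(\ell-1)\,p_{LL}=D-1.
\]
The first equation reads $(n-1)\,p_{HH}=D+\ell q_H$. The difference of the two
equations reads
\[
  (n-\ell-1)\,q_H+(\ell-1)\,q_L=1,
\]
where the terms with the factor $\ell-1$ are absent if $\ell=1$. For
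$\ell \geq 2$, Proposition~\ref{prop:gaps} gives $q_L \geq q_H/3$. In both cases
we obtain $q_H \leq 3/(3n-2\ell-4)$, that is $\ell q_H \leq \varphi(\ell)$.
\end{proof}

The correction $\varphi(\ell)$ may be close to three. What matters for us is
that its average is below one.

\begin{lemma}[Average correction]\label{lem:average}
Let $n \geq 7$. The mean of $\varphi(\ell)$ over the even
$\ell \in [0,n-2]$ is less than $1$. If $n$ is odd, then its mean over the odd
$\ell \in [0,n-2]$ is less than $2$.
\end{lemma}

\begin{proof}
For odd $n$, the odd values of $\ell$ have mean $(n-1)/2$. The second claim
follows from $\varphi(\ell) \leq 3\ell/n$.

Let $k=\lfloor n/2 \rfloor$. The even values are $\ell=2j$ with
$0 \leq j \leq k-1$. Since $n \geq 2k$,
\[
  \sum_{j=0}^{k-1}\varphi(2j)
  \leq \sum_{j=0}^{k-1}\frac{3j}{3k-2-2j}
  =\frac32\bigl((3k-2)H-k\bigr)
  \quad\text{where}\quad H=\sum_{i=0}^{k-1}\frac1{k+2i}.
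\]
We have to show that this is less than $k$. For $k=3$ the middle sum equals
$13/5$. For $k \geq 4$, we use the convexity of $1/x$ and the bound
$\log 3<10/9$ to get
\[
  H \leq \frac12\int_{k-1}^{3k-1}\frac{dx}{x}
  =\frac12\log 3+\frac12\log\left(1+\frac{2}{3k-3}\right)
  <\frac59+\frac1{3k-3}.
\]
Consequently,
$(3k-2)H<\frac{5k}{3}-\frac{10}{9}+\frac{3k-2}{3k-3} \leq \frac{5k}{3}$, which
is the required estimate.
\end{proof}

\section{Tuning the binomial random graph}\label{sec:tuning}

Throughout this section, we use the strictly decreasing sequence
\begin{equation}
  \theta_d=\frac{n-d}{d+1}, \qquad 0 \leq d \leq n-1.
\end{equation}
The value $\theta_d$ corresponds to the edge probability $p=(d+1)/(n+1)$. Note
that $\theta_{n-1-d}=1/\theta_d$.

\subsection{Deleting a single edge}
For $1 \leq m \leq \binom n2$, put $\rho_m=a(m)/a(m-1)$ and write
\begin{equation}\label{eq:parameters}
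  2m=nD-\ell \quad\text{with}\quad 0 \leq \ell \leq n-1.
\end{equation}
In other words, the nearly regular sequence with sum $2m$ has $n-\ell$ entries
equal to $D$ and $\ell$ entries equal to $D-1$.

\begin{lemma}[Consecutive ratios]\label{lem:ratio}
If $\ell \leq n-2$, then
\begin{equation}\label{eq:ratio:bound}
  \rho_m \geq \frac{n-D}{(n-1)\,p_{HH}},
\end{equation}
where $p_{HH}$ refers to the nearly regular sequence with sum $2m$. If
$\ell=n-1$, then $\rho_m=\theta_{D-1}$.
\end{lemma}

\begin{proof}
Let $\vec d$ be nearly regular with sum $2m$, and let $u,u'$ be the positions of
its two largest entries, with $d_u \geq d_{u'}$. Then
$\vec d^-=\vec d-\unit_u-\unit_{u'}$ is nearly regular with sum $2m-2$. Let
$p^+$ and $p^-$ be the probabilities of the edge $uu'$ in uniformly random
graphs with degree sequences $\vec d$ and $\vec d^-$, respectively. Deleting
this edge is a bijection which shows that
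\begin{equation}\label{eq:deletion}
  a(m)\,p^+=a(m-1)\,(1-p^-).
\end{equation}

Suppose that $\ell \leq n-2$, so that $p^+=p_{HH}$. In $\vec d^-$, both $u$ and
$u'$ have the minimum degree $D-1$. By Lemma~\ref{lem:balancing}(b), the edge
$uu'$ is a least likely one among the $n-1$ possible edges at $u$. Hence
$p^- \leq (D-1)/(n-1)$. In particular $p^-<1$, so $p^+>0$,
and~\eqref{eq:ratio:bound} follows from~\eqref{eq:deletion}.

Suppose that $\ell=n-1$. In $\vec d$, all vertices other than $u$ have the same
degree, so $p^+=D/(n-1)$. In $\vec d^-$, all vertices other than $u'$ have the
same degree, so $p^-=(D-2)/(n-1)$. Thus $\rho_m=(n+1-D)/D=\theta_{D-1}$.
\end{proof}

For $2m \leq n$, the numbers $a(m)$ count perfect matchings on $2m$ vertices,
that is $a(m)=(2m-1)!!$ and $\rho_m=2m-1$. Let us put
\begin{equation}
  k=\lfloor n/2 \rfloor \quad\text{and}\quad \tau=\bigl((2k-1)!!\bigr)^{1/k}.
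\end{equation}
By concavity, $\log(2j-1) \geq \frac12\int_{2j-2}^{2j}\log x\,dx$. Summing over
$1 \leq j \leq k$ gives
\begin{equation}\label{eq:tau}
  \tau \geq \frac{2k}{e}>\frac{n-2}{3}=\theta_2.
\end{equation}

\subsection{Supporting lines}
We are now ready to multiply the consecutive ratios together.

\begin{proposition}[Supporting lines]\label{prop:support}
Let $d$ be admissible and $M=nd/2$. The inequality
\begin{equation}\label{eq:support}
  a(m)\,\theta_d^{-m}<a(M)\,\theta_d^{-M}
\end{equation}
holds for all $0 \leq m<M$ if $d \geq 2$, and for all $M<m \leq \binom n2$ if
$d \leq n-3$.
\end{proposition}

\begin{proof}
By~\eqref{eq:complement} and $\theta_{n-1-d}=1/\theta_d$, the second statement
is the first one applied to $n-1-d$. So let $d \geq 2$. For $n \leq 6$ the claim
is read off Table~\ref{tab:small}, and we assume that $n \geq 7$.

We have to show that every non-empty initial segment of the list
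$\rho_M,\rho_{M-1},\ldots,\rho_1$ has geometric mean greater than $\theta_d$.
Split the list into consecutive \emph{blocks} according to the value
$D=d,d-1,\ldots,1$ in~\eqref{eq:parameters}. An initial segment of the list
consists of some complete blocks, followed by an initial segment of one further
block. It is therefore enough to prove the same assertion for the initial
segments of each block.

Along a block, $\ell$ increases in steps of two. It starts from $0$ if $nD$ is
even, and from $1$ if $nD$ is odd. In the latter case $D$ is not admissible, so
$D<d$. A term with $\ell=n-1$ can only be the last one of its block, and by
Lemma~\ref{lem:ratio} it equals $\theta_{D-1}>\theta_d$. We may thus discard
such terms and assume that $\ell \leq n-2$.

\textbf{Blocks with $2 \leq D \leq n-3$.} By Lemma~\ref{lem:ratio} and
Theorem~\ref{thm:edge}, the term with parameter $\ell$ is at least
$(n-D)/(D+\varphi(\ell))$. By the inequality of arithmetic and geometric means,
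an initial segment has geometric mean at least $(n-D)/(D+\overline\varphi)$,
where $\overline\varphi$ is the mean of $\varphi(\ell)$ over the segment. Since
$\varphi$ is increasing, $\overline\varphi$ does not exceed the mean over all
$\ell \in [0,n-2]$ of the same parity. We apply Lemma~\ref{lem:average}. If $nD$
is even, the geometric mean is greater than
\[
  \frac{n-D}{D+1}=\theta_D \geq \theta_d.
\]
If $nD$ is odd, it is greater than
\[
  \frac{n-D}{D+2}>\theta_{D+1} \geq \theta_d.
\]

\textbf{Blocks with $D \geq n-2$.} Since $p_{HH} \leq 1$, each term is at least
$(n-D)/(n-1) \geq \theta_D$. If $D<d$, then $\theta_D>\theta_d$ and we are done.
If $D=d$, then the first term has $\ell=0$ and $p_{HH}=D/(n-1)$. Hence, it is at
least $(n-D)/D>\theta_d$, which again gives a strict inequality.

\textbf{The block with $D=1$.} Its terms are $2k-1,2k-3,\ldots,1$, in this
order. They decrease, so every initial segment has geometric mean at least
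$\tau$. By~\eqref{eq:tau}, we have $\tau>\theta_2 \geq \theta_d$.
\end{proof}

\subsection{The most likely degree sequence}
Proposition~\ref{prop:support} solves the tuning problem for all degrees except
$1$ and $n-2$. These two are treated by a direct computation.

\begin{theorem}[Regular degree sequences are modes]\label{thm:mode}
Let $n \geq 3$ and let $d$ be admissible. There exists $p \in (0,1)$ such that
$d\vec 1$ is the unique most likely degree sequence of $G(n,p)$. If
$d \notin \{1,n-2\}$, then one can take
\[
  p=\frac{d+1}{n+1}.
\]
\end{theorem}

\begin{proof}
It suffices to verify~\eqref{eq:tuning}. If $d \notin \{1,n-2\}$, it holds with
$\theta=\theta_d$ by Proposition~\ref{prop:support}. Note that there is no $m<M$
for $d=0$, and no $m>M$ for $d=n-1$. The case $d=n-2$ follows from the case
$d=1$ by complementation. So let $d=1$, in which case $n=2k \geq 4$, $M=k$ and
$a(k)=\tau^k$. We claim that
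\begin{equation}\label{eq:matching}
  a(m) \leq \tau^m \quad\text{for } m \leq k,
  \qquad\text{and}\qquad
  a(m)<\tau^m \quad\text{for } m>k.
\end{equation}

For $0 \leq m \leq k$, the sequence $a(m)=(2m-1)!!$ is log-convex and agrees
with $\tau^m$ at both ends. This gives the first inequality.

For $k \leq m \leq 2k$, the nearly regular sequence has $2(m-k)$ entries equal
to two, and its other entries equal to one. In the pairing
model~\cite{BC78,Bol80}, each graph with these degrees corresponds to exactly
$4^{m-k}$ of the $(2m-1)!!$ pairings of its half-edges. Hence
\[
  a(m) \leq b(m):=\frac{(2m-1)!!}{4^{m-k}}.
\]
The sequence $b(m)$ is log-convex, $b(k)=\tau^k$, and
\[
  b(2k)=\prod_{i=1}^k\frac{(4i-3)(4i-1)}{4}<\prod_{i=1}^k(2i-1)^2=\tau^{2k}.
\]
Thus $a(m)<\tau^m$ for $k<m \leq 2k$.

Let $m>2k$. If $n \geq 6$, then Proposition~\ref{prop:support} for the degree
two, together with~\eqref{eq:tau}, gives
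$a(m)<a(2k)\,\theta_2^{\,m-2k}<\tau^m$. If $n=4$, then $a(m)=1<\tau^m$. This
proves~\eqref{eq:matching}.

Finally, choose $\theta$ slightly smaller than $\tau$. For $m<k$ we have
\[
  a(m)\,\theta^{-m} \leq (\tau/\theta)^m<(\tau/\theta)^k=a(k)\,\theta^{-k}.
\]
The finitely many inequalities~\eqref{eq:tuning} with $m>k$ are strict at
$\theta=\tau$, so they persist by continuity.
\end{proof}

\begin{remark}
The exceptional degrees cannot be included in the explicit formula for $p$. For
$n=6$ and $d=1$ we have $\theta_1=5/2$ and $R(6,1)=15<(5/2)^3$, so the empty
graph wins again, cf.~Example~\ref{ex:mean}.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{A Brunn--Minkowski inequality}
We start with the counterpart, for simple graphs and a regular average, of the
inequality proposed by Barvinok~\cite{Bar07} for contingency tables.

\begin{theorem}[Brunn--Minkowski inequality at regular sequences]\label{thm:bm}
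Let $n \geq 3$ and let $d$ be admissible. Suppose that
$d\vec 1=\sum_{i=1}^r\lambda_i\vec d^{(i)}$, where
$\vec d^{(i)} \in \mathbb Z^n$, $\lambda_i>0$ and $\sum_i\lambda_i=1$. Then
\begin{equation}
  R(n,d) \geq \prod_{i=1}^r N\bigl(\vec d^{(i)}\bigr)^{\lambda_i},
\end{equation}
with equality only if $\vec d^{(i)}=d\vec 1$ for all $i$.
\end{theorem}

\begin{proof}
Let $2m_i$ be the sum of the entries of $\vec d^{(i)}$, so that
$\sum_i\lambda_im_i=nd/2$. By Theorem~\ref{thm:mode} and~\eqref{eq:law}, there
is $\theta>0$ such that
\[
  N\bigl(\vec d^{(i)}\bigr) \leq R(n,d)\,\theta^{\,m_i-nd/2}
\]
for all $i$, and the inequality is strict unless $\vec d^{(i)}=d\vec 1$. Raise
it to the power $\lambda_i$ and take the product over $i$. The powers of
$\theta$ cancel.
\end{proof}

\subsection{Log-concavity and unimodality}
Recall that the admissible degrees are the multiples of $\sigma$ between $0$ and
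$n-1$, where $\sigma=1$ for even $n$ and $\sigma=2$ for odd $n$.

\begin{theorem}[Log-concavity of the number of regular graphs]\label{thm:main}
For every $n \geq 3$ and every admissible $d$,
\begin{equation}
  R(n,d)^2>R(n,d-\sigma)\,R(n,d+\sigma).
\end{equation}
Moreover, $R(n,d)<R(n,d')$ for all admissible $d<d' \leq (n-1)/2$. In
particular, the number of labelled regular graphs on $n$ vertices is a unimodal
function of the admissible degree.
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{thm:bm} applied to $(d-\sigma)\vec 1$ and
$(d+\sigma)\vec 1$ with equal weights. It shows that the ratios
$r_d=R(n,d+\sigma)/R(n,d)$ strictly decrease along the admissible
$d \leq n-1-\sigma$. By complementation, $r_{n-1-\sigma-d}=1/r_d$. If
$d+\sigma \leq (n-1)/2$, then $d<n-1-\sigma-d$. Hence $r_d>1/r_d$, that is
$r_d>1$.
\end{proof}

\subsection{Explicit bounds on consecutive ratios}
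Since the slopes of the supporting lines are explicit, they also locate the
ratios $r_d$.

\begin{corollary}
Let $d$ be admissible, with $2-\sigma \leq d \leq n-3$. Then
\begin{equation}
  \left(\frac{n-d-\sigma}{d+\sigma+1}\right)^{\sigma n/2}
  <\frac{R(n,d+\sigma)}{R(n,d)}
  <\left(\frac{n-d}{d+1}\right)^{\sigma n/2}.
\end{equation}
\end{corollary}

\begin{proof}
For the lower bound, apply Proposition~\ref{prop:support} to the degree
$d+\sigma \geq 2$ with $m=nd/2$. For the upper bound, apply it to the degree
$d \leq n-3$ with $m=n(d+\sigma)/2$.
\end{proof}

\begin{example}
For $n=8$ and $d=2$, the ratio $19355/3507 \approx 5.52$ lies between
$(5/4)^4 \approx 2.44$ and $2^4=16$.
\end{example}

\begin{remark}
Our argument uses the labelling of the vertices and the regularity of the
average sequence in an essential way. It does not decide whether the number of
\emph{unlabelled} regular graphs is unimodal for every $n$, nor whether
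Theorem~\ref{thm:bm} extends to irregular averages.
\end{remark}

\end{document}
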